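\documentclass[aps,onecolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{bm,amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{Full bands of extended states without ballistic motion\\
in a two dimensional random dimer lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a tight-binding model on the square lattice, with real periodic
nearest neighbor hopping and binary on-site energies chosen independently on
dimers, whose spectrum is purely absolutely continuous for every configuration
and every strength of the disorder. Almost surely, at each energy inside the
bands there is a basis of eigenfunctions with equal weight on all cells of the
plane. The system is nevertheless not a crystal in disguise. A wave packet
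spreads as $t^{2/3}$ along one direction and as $t^{1/3}$ across it, and the
conductance per unit width of a slab of length $L$ decays as $L^{-1/2}$ at all
energies in the bands. We obtain the conductance exactly, as well as the
asymptotic form, with prefactors, of all averaged moments of the longitudinal
displacement. This carries the complete delocalization found by Pal and
Chakrabarti in disordered chains to two dimensions, and shows that there it
can occur without ballistic transport.
\end{abstract}
\maketitle

\section{Introduction}

A quantum particle in a random lattice is usually trapped by the interference
of its own scattered waves~\cite{anderson}. How easily this happens depends on
the dimension. Scaling theory predicts that, with time reversal symmetry and
without spin, arbitrarily weak disorder localizes all states for
$d\le2$~\cite{abrahams}. A recent preprint announces a proof of pure point
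spectrum at every disorder for the planar Anderson model with uniformly
distributed site energies~\cite{openai}.

Local correlations offer a way out. In the random dimer model (RDM) of Dunlap,
Wu and Phillips~\cite{dunlap}, site energies are assigned to pairs of sites,
and backscattering vanishes at isolated energies. The spectrum, however,
remains pure point~\cite{debievre}. Pal, Maiti and Chakrabarti~\cite{pmc} and
Pal and Chakrabarti~\cite{pc} went much further. They found quasi one
dimensional building blocks whose transfer matrices commute at all energies
once the couplings, and in some cases a magnetic flux, are tuned. Any
arrangement of such blocks has whole bands of extended states and transmits
like a crystal. Complete delocalization of this kind has now been observed in
a photonic chain~\cite{vicencio}.

Reference~\cite{pc} asks for disordered systems with a full band of extended
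states in $d\le2$, and supplies examples in $d=1$. Planar examples in the
literature use correlations of infinite range~\cite{hilke,rcr}, a special
family of ballistic states in a partly ordered lattice~\cite{planar}, or the
one-way motion on the surface of a layered quantum Hall system~\cite{chalker}.
Absolutely continuous spectrum with slow transport is known for deterministic
operators in three dimensions~\cite{bellissard}.

Can a planar lattice with short range hopping and {\it independent} on-site
disorder have only extended states? If so, must it inherit the ballistic
motion of a crystal, as the chains do? We answer the first question positively
and the second negatively, with a two dimensional RDM in which every energy is
resonant. No magnetic field is used, and the ratio of the disorder to the
hopping is arbitrary. To our knowledge this is the first planar Hamiltonian of
finite range with independent disorder that is proved to combine purely
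absolutely continuous spectrum with the absence of ballistic motion.

The mechanism is topological disorder. After a fixed change of basis in each
cell, the site energies decide only how the orbitals are wired together.
Pairing the cells forces the wiring to be a single plane-filling curve. This
curve is not ours. It is the lattice-filling curve of T\'oth and
Werner~\cite{toth,tw,nr}, known in the theory of self-repelling walks together
with its exponents $2/3$ and $1/3$. Our treatment of it follows the
Ray--Knight method of Refs.~\cite{toth,tw,stw}, and the Airy series below is
of the type found by Dumaz and T\'oth~\cite{dumaz} for the continuum motion.
What we add is the realization of this curve by diagonal disorder in a static
Hamiltonian, and the resulting spectral and quantum transport laws. We derive
all the properties of the curve that we use.

Section~\ref{model} gives the model and the results. Section~\ref{scheme}
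determines the spectrum and the eigenfunctions. Section~\ref{trans} treats the
transmission through a slab, and section~\ref{spread} the spreading of a wave
packet. Two variants are described in section~\ref{other}, and
section~\ref{conclu} concludes.

\section{The model}
\label{model}

The cell $\bm m=(x,j)\in\mathbb Z^2$ is the unit square
$[x,x+1]\times[j,j+1]$ and carries four orbitals. Define the orthonormal
column vectors
\begin{equation}
\bm w=\tfrac12(1,1,1,1)^T,\quad \bm e=\tfrac12(1,1,-1,-1)^T,\quad
\bm n=\tfrac12(1,-1,1,-1)^T,\quad \bm s=\tfrac12(1,-1,-1,1)^T .
\end{equation}
The Hamiltonian on $\ell^2(\mathbb Z^2)\otimes\mathbb C^4$ is
\begin{equation}
H=\lambda\sum_{\bm m}|\bm m\rangle\langle\bm m|\otimes
\mathrm{diag}(1,-1,\omega_{\bm m},-\omega_{\bm m})
+\sum_{\bm m}\Big[|\bm m\rangle\langle\bm m+\hat x|\otimes\bm e\bm w^T
+|\bm m\rangle\langle\bm m+\hat y|\otimes\bm n\bm s^T+\mathrm{h.c.}\Big].
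\label{ham}
\end{equation}
The hopping is translation invariant, with all amplitudes equal to $\pm1/4$.
The disorder $\omega_{\bm m}=\pm1$ is purely diagonal and has strength
$\lambda>0$.

The cells are paired into vertical dimers, laid like bricks in a wall:
\begin{equation}
\omega_{(x,j)}=\omega_{(x,j-1)}=\xi_{x,j}\qquad\text{for $x+j$ even}.
\end{equation}
The $\xi_{x,j}$ are independent, and equal $+1$ with probability $p\in(0,1)$
and $-1$ otherwise. We put
\[
D=p(1-p),\qquad \mu=2p-1,\qquad \lambda_*=\min(1,\lambda).
\]
An overbar denotes the disorder average. Positive constants $c,C$ may depend
on $p$, $\lambda$ and the order of a moment, and may change from line to line.

\begin{theorem}[Spectrum]\label{t1}
Let $\lambda>0$.

(a) For every configuration $\xi$, the spectrum of $H$ is purely absolutely
continuous and equals $\Sigma=\{E:|1-\lambda|\le|E|\le1+\lambda\}$. In every
cell the local density of states per orbital is
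\begin{equation}
\rho(E)=\frac1\pi\,\frac{|E|}{\sqrt{4E^2-(E^2+1-\lambda^2)^2}} .
\label{ldos}
\end{equation}

(b) Almost surely the spectrum has multiplicity two. For every $E$ in the
interior of $\Sigma$, the solutions of $H\psi=E\psi$ are then spanned by two
functions with $\|\psi(\bm m)\|=1$ on all cells.

(c) If instead the $\omega_{\bm m}$ are independent from cell to cell, with
the same $p$, then almost surely $H$ has a complete set of finitely supported
eigenfunctions.
\end{theorem}

There are two subbands, which join into the single band $[-2,2]$ at
$\lambda=1$. Both types of spectrum found in Ref.~\cite{pc} thus occur here in
the plane. Part (c) shows that the pairing is responsible.

For the next statement we keep the disorder in the columns $0\le x<L$ and set
$\xi=+1$ elsewhere, so that two ordered half-planes serve as leads.

\begin{theorem}[Conductance]\label{t2}
Almost surely, at every energy in the interior of $\Sigma$, the total
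transmission per unit width is
\begin{equation}
\mathcal T(L)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,(1+\cos k)
\Big(1-4D\sin^2\frac k2\Big)^L\ \sim\ \frac1{\sqrt{\pi DL}}
\qquad(L\to\infty).
\label{cond}
\end{equation}
\end{theorem}

Finally, we return to the fully disordered plane and release a particle in the
state $|(0,0)\rangle\otimes\bm w$. Let $\langle\cdot\rangle_t$ be the quantum
expectation at time $t$, and use the coordinates $X=x$ and $Y=j-\mu x$. Let
$-\zeta_1>-\zeta_2>\cdots$ be the zeros of the derivative of the Airy
function, and put
\[
Z(r)=\sum_{k\ge1}\zeta_k^{-r},\qquad \kappa=-\Ai'(0)/\Ai(0).
\]

\begin{theorem}[Spreading]\label{t3}
Let $\lambda>0$ and $\nu>0$.

(a) As $t\to\infty$,
\begin{equation}
\overline{\langle|X|^\nu\rangle_t}\ \sim\
2\kappa^2Z(4+\nu)\,\frac{\Gamma(1+\nu)}{\Gamma(1+\nu/3)^2}
\left(\frac{\lambda_*^2\,t^2}{64D}\right)^{\nu/3}.
\label{moments}
\end{equation}

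(b) For all large $t$,
$\ c\,t^{\nu/3}\le\overline{\langle|Y|^\nu\rangle_t}\le C\,t^{\nu/3}$.

(c) Almost surely, for all large $t$, both
$t^{-2/3}\langle|X|^\nu\rangle_t^{1/\nu}$ and
$t^{-1/3}\langle|Y|^\nu\rangle_t^{1/\nu}$ lie between $c/\ln\ln t$ and
$C\ln\ln t$. The upper bounds hold for every finitely supported initial state,
with $C$ depending on the state.
\end{theorem}

No time average is taken in Theorem~\ref{t3}.

\section{The general scheme}
\label{scheme}

\subsection{From site energies to wires}

We use $\bm w,\bm e,\bm n,\bm s$ as the basis of each cell, and picture these
orbitals on its west, east, north and south sides. Direct multiplication shows
that $\mathrm{diag}(1,-1,\omega,-\omega)$ acts by the exchanges
\begin{equation}
\bm w\leftrightarrow\bm n,\ \ \bm e\leftrightarrow\bm s\quad(\omega=+1),
\qquad\qquad
\bm w\leftrightarrow\bm s,\ \ \bm e\leftrightarrow\bm n\quad(\omega=-1).
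\label{swap}
\end{equation}
The hopping term joins facing orbitals of adjacent cells. Every orbital
therefore has exactly two bonds, one of strength $\lambda$ inside its cell and
one of strength $1$ leaving it. So $H$ is a direct sum of {\it wires}. Each
wire is a ring or a doubly infinite chain with alternating hoppings $\lambda$
and $1$.

We call the bond between the cells $(x-1,j)$ and $(x,j)$ the {\it gate}
$(x,j)$. It crosses the vertical segment with ends $(x,j)$ and $(x,j+1)$, and
we say that it lies on {\it line} $x$. Between two consecutive gates a wire
has four orbitals, two in each of two vertically adjacent cells. We call this
piece a {\it strand}.

Let a gate point to the right if $x+j$ is even, and to the left otherwise.
Both gates of the upper cell of a dimer then point into that cell, and both
gates of the lower cell point out of it. Each strand has one end in an upper
cell and the other in a lower cell. Hence every wire is consistently oriented,
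and the map $\sigma$ sending a gate to the next gate on its wire is a
bijection. For a right-pointing gate, Eq.~\eqref{swap} gives
\begin{equation}
\sigma(x,j)=\begin{cases}
(x+1,j-1),&\xi_{x,j}=-1,\\
(x+1,j+1),&\xi_{x,j}=+1,\ \xi_{x,j+2}=+1,\\
(x,j+1),&\xi_{x,j}=+1,\ \xi_{x,j+2}=-1.
\end{cases}
\label{step}
\end{equation}

Two reflections of the plane will halve the work. Both map dimers to dimers
and reverse the signs $\xi$, so they replace $p$ by $1-p$ and preserve $D$.
The reflection $(x,y)\mapsto(-x,y+1)$ exchanges right- and left-pointing gates
and preserves the orientation of the wires. It turns Eq.~\eqref{step} into the
rule for left-pointing gates. The reflection $(x,y)\mapsto(x,-y)$ reverses the
orientation, and so replaces $\sigma$ by $\sigma^{-1}$.

\subsection{Absence of rings}

A vertex $(x,y)\in\mathbb Z^2$ is even or odd according to the parity of
$x+y$. We draw the arrows
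\begin{equation}
(x,y)\to(x+1,\,y+\xi_{x,y})\quad\text{(even vertices)},\qquad
(x,y)\to(x-1,\,y-\xi_{x-1,y})\quad\text{(odd vertices)}.
\end{equation}
Following them gives {\it forward paths} from even vertices and {\it backward
paths} from odd ones. We regard a path as a height function of $x$. Each dimer
contains one arrow of each kind, and each cell contains exactly one arrow, as
a diagonal. The first reflection above exchanges the two kinds of path.

Paths never cross. Two paths of the same kind differ in height by an even
number, which changes by at most two per column, and they merge when it
vanishes. Two paths of opposite kinds differ by an odd number, and could
exchange their order only by using both diagonals of one cell.

A gate $v=(x,j)$ has one even end and one odd end. Let $F_v$ be the forward
path from the first and $B_v$ the backward path from the second. Define the
{\it profile}
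\begin{equation}
\Lambda_v(x')=B_v(x')\ \ (x'<x),\qquad \Lambda_v(x)=j,\qquad
\Lambda_v(x')=F_v(x')\ \ (x'>x).
\end{equation}

\begin{lemma}\label{l1}
For every configuration and every gate $v$ on line $x$,
$\ \Lambda_{\sigma v}(x')=\Lambda_v(x')+\delta_{x,x'}$.
\end{lemma}

\pf By reflection we may assume that $v=(x,j)$ points to the right. Its even
end is then $(x,j)$ and its odd end is $(x,j+1)$.

In the first two cases of Eq.~\eqref{step}, the lower end of $\sigma v$ is
even and is the next vertex of $F_v$. So the profile is unchanged for $x'>x$.
The upper end of $\sigma v$ is $(x+1,j)$ or $(x+1,j+2)$ respectively, and its
arrow leads to $(x,j+1)$. So the profile becomes $j+1$ at $x$ and is unchanged
for $x'<x$.

In the third case $\sigma v=(x,j+1)$ shares its odd end with $v$. Its even end
$(x,j+2)$ sends its arrow to $(x+1,j+1)$, as does $(x,j)$. Again only the
value at $x$ changes, from $j$ to $j+1$.\epf

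Iterating, $\Lambda_{\sigma^nv}(x)-\Lambda_v(x)$ is the number of the gates
$v,\sigma v,\dots,\sigma^{n-1}v$ that lie on line $x$. In particular
\begin{equation}
n=\sum_{x}\big[\Lambda_{\sigma^nv}(x)-\Lambda_v(x)\big]\qquad(n\ge0),
\label{area}
\end{equation}
and all the terms are non-negative. Thus $\sigma^nv\ne v$ for $n\ge1$:
{\it there are no rings, in any configuration}. Moreover, successive visits of
a wire to a given line take place at successive heights $j,j+1,j+2,\dots$

\subsection{A single wire}

\begin{lemma}\label{l2}
Let $v=(x,j)$ point to the right, let $R>x$, and let $F,F'$ be the forward
paths from $(x,j)$ and $(x,j+2)$. If $F(R)\ne F'(R)$, the wire leaving $v$
reaches line $R$ before it returns to line $x$. If $F(R)=F'(R)$, it returns,
at the gate $(x,j+1)$, before reaching line $R$.
\end{lemma}

\pf Let $v'$ be a gate visited after $v$ and before the first return. It lies
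to the right of line $x$, and $B_{v'}(x)=j+1$ by Lemma~\ref{l1}. As paths do
not cross, the odd end of $v'$ lies strictly between $F$ and $F'$. Hence, if
line $R$ is reached first, $F(R)\ne F'(R)$. Only finitely many gates between
the lines $x$ and $R$ have an end between $F$ and $F'$, and no gate is visited
twice. So the wire must either reach line $R$ or return.

Suppose that it returns first. It does so at $v''=(x,j+1)$, whose forward path
is $F'$. Line $R$ has not been visited, so
$F'(R)=\Lambda_{v''}(R)=\Lambda_v(R)=F(R)$.\epf

Let $S$ denote the random walk with steps $+2,-2,0$ of probabilities
$D,D,1-2D$. Two distinct paths of the same kind use different dimers, so their
difference moves as $S$ until it is absorbed at zero. The walk is recurrent,
so the paths merge almost surely.

By Lemma~\ref{l2} and its mirror image, almost surely every gate $(x,j)$ is
followed on its wire by $(x,j+1)$. All gates of a line then belong to one
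wire. The strand joining the two cells of any dimer connects adjacent lines.
Therefore {\it almost surely a single wire contains every orbital of the
lattice}.

\subsection{Proof of Theorem~\ref{t1}}

Since there are no rings, $H$ is a direct sum of copies of the infinite chain
with alternating hoppings $\lambda$ and $1$. This chain has the bands
$\pm\varepsilon(k)$, where
\begin{equation}
\varepsilon(k)=|\lambda+e^{ik}|=\sqrt{1+\lambda^2+2\lambda\cos k}.
\end{equation}
Its spectrum is $\Sigma$, is purely absolutely continuous, and has
multiplicity two. All its sites are equivalent, with density of states
$(2\pi|\varepsilon'(k)|)^{-1}$ at $\varepsilon(k)=|E|$, which is
Eq.~\eqref{ldos}. This proves (a).

Almost surely there is just one copy. Its two Bloch waves at a given energy
have constant modulus along the chain, and every cell contains four of its
sites. This proves (b).

For (c), draw in each cell the diagonal that separates the two bonds of
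Eq.~\eqref{swap}. The diagonals that join even vertices form independent bond
percolation on a rotated square lattice, with probabilities $p$ and $1-p$ for
the two bond directions. On this self-dual line there is almost surely no
infinite cluster when $0<p<1$~\cite{kesten}. Now follow a wire and record the
even end of each cell side that it crosses. Two consecutive recorded vertices
are equal or are joined by a drawn diagonal. So the wire runs along a single
finite cluster and is a ring. Hence $H$ is a direct sum of finite
matrices.\hfill$\square$

\section{Transmission coefficient}
\label{trans}

In the ordered leads the third case of Eq.~\eqref{step} never occurs. Each
gate on line $0$ therefore continues to $x=-\infty$ as one lead channel, and
each gate on line $L$ continues to $x=+\infty$. Every wire is a perfect
periodic chain. A wave entering a channel is thus transmitted with probability
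one if its wire crosses the slab, and is otherwise returned to the same lead.
The transmission per unit width is the fraction of the gates on line $0$ whose
wires cross.

By Lemma~\ref{l2}, the wire of a right-pointing gate on line $0$ crosses
exactly when two forward paths at initial distance $2$ remain distinct for $L$
steps. Let $S_0=0$. By the reflection principle this has probability
\begin{equation}
\PP\big(\min_{i\le L}S_i\ge0\big)=\PP(S_L=0)+\PP(S_L=2).
\label{surv}
\end{equation}
These events are independent for gates more than $2L+2$ apart. By the law of
large numbers, the wires crossing from left to right have almost surely a
density equal to one half of Eq.~\eqref{surv}.

By reflection, the wires oriented from right to left have the same density on
line $L$. They have it on line $0$ too, because a crossing wire exits on the
path issued from its entry gate, at most $L+1$ rows away. Hence
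$\mathcal T(L)$ equals Eq.~\eqref{surv}. A step of $S/2$ has characteristic
function $1-4D\sin^2(k/2)$, and Fourier inversion gives the integral in
Eq.~\eqref{cond}. Its asymptotic form follows by expanding at $k=0$. This
proves Theorem~\ref{t2}.

For $p=1/2$ the result is $\mathcal T(L)=4^{-L}\binom{2L+1}{L}$. The decay is
slower than Ohm's law $1/L$, whereas a ballistic sample would show no decay.

\section{Spreading of a wave packet}
\label{spread}

Along the wire the particle moves as in a crystal. Its motion in the plane is
therefore fixed by the shape of the wire, which we study first. Let $v_0$ be
$(0,0)$ or $(0,1)$, and write
\[
v_n=\sigma^nv_0=(x_n,j_n),\qquad y_n=j_n-\mu x_n .
\]
We treat both starting gates and all $p$. By the two reflections it is then
enough to consider $n\ge0$, and displacements $x_n$ to the right.

\subsection{The length of wire needed to reach a gate}

For $R\ge1$ and $h\ge0$, let $T_{R,h}$ be the value of $n\geq0$ at the
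$(h+1)$-th visit to line $R$. This visit occurs almost surely, by
section~\ref{scheme}C, and it occurs at the gate
$v'=(R,\Lambda_{v_0}(R)+h)$. For even $g\ge0$, let $A(g)=\sum_{i\ge1}S_i$ for
the walk started at $g$ and absorbed at zero.

\begin{lemma}\label{l3}
Put $g(x)=B_{v'}(x)-F_{v_0}(x)$ for $0\le x\le R$. Read from $x=R$ down to
$x=0$, this sequence has the law of $|S|$, with $S$ started at the odd one of
$h,h+1$. Moreover
\begin{equation}
T_{R,h}=h+\chi+\sum_{x=0}^{R-1}g(x)+A_++A_-,\qquad\chi\in\{0,1\}.
\label{rk}
\end{equation}
Given the disorder in the columns $0,\dots,R-1$, the terms $A_\pm$ are
independent and distributed as $A(g_\pm)$. Here $g_+$ is the even one of
$h,h+1$, and $|g_--g(0)|=1$.
\end{lemma}

\pf Prescribing the path $F_{v_0}$ on $[0,R]$ fixes $v'$ and one variable
$\xi$ in each column, and leaves the other variables independent. We may
therefore reveal the increments of $F_{v_0}$, which are independent, from
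right to left together with those of $B_{v'}$. In column $x$,
\[
g(x)=g(x+1)+\xi_F-\xi_B,
\]
where $\xi_F$ and $\xi_B$ belong to the dimers used by the two paths. The gap
$g$ is odd and positive. The two dimers coincide only when $g(x+1)=1$ and
$\xi_F=-1$, and then $g(x)=1$. Otherwise $\xi_B$ is a fresh independent
variable. So from $g\ge3$ the gap moves by $\pm2$ with probability $D$ each.
From $g=1$ it moves to $3$ with probability $D$ and otherwise stays. These are
the transitions of $|S|$ on the odd integers.

Equation~\eqref{rk} is Eq.~\eqref{area} split into parts. Line $R$ contributes
$h$, each line $0<x<R$ contributes $g(x)$, and line $0$ contributes
$g(0)+\chi$. The lines $x>R$ give the area $A_+$ between two forward paths,
which use only the columns $\ge R$. The lines $x<0$ give the area $A_-$
between two backward paths, which use only the columns $<0$.\epf

\subsection{Confinement of the wire}

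\begin{lemma}\label{l4}
For all integers $N\ge1$ and all $u\ge1$,
\begin{equation}
\PP\Big(\max_{|n|\le N}|x_n|>uN^{2/3}\Big)
+\PP\Big(\max_{|n|\le N}|y_n|>uN^{1/3}\Big)\le Ce^{-cu}.
\end{equation}
\end{lemma}

\pf The sum $U_\ell=\sum_{i=1}^\ell(S_i-S_0)$ is symmetric and asymptotically
normal, with variance of order $\ell^3$. We can therefore fix $K$ so that
$\PP(U_\ell>N)\ge1/4$ for $\ell=\lceil KN^{2/3}\rceil$ and all $N$. Since
$\sum_{i=1}^\ell|S_i|\ge|\ell S_0+U_\ell|$, a block of $\ell$ steps of $|S|$
has sum larger than $N$ with probability at least $1/4$, whatever its starting
point. Lemma~\ref{l3} and the Markov property give
\[
\PP(T_{R,0}\le N)\le(3/4)^{\lfloor(R-1)/\ell\rfloor}.
\]
This is the bound on $x_n$.

For $y_n$ we may assume that $u$ is large. Put $R=\lceil uN^{2/3}\rceil$ and
$M=uN^{1/3}$. Let $F'$ be the forward path from an even vertex on line $-R$
whose height is within one of $-\mu R+4M$. Every path is a random walk with
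bounded steps and mean slope $\mu$, and $M^2/R\ge u/2$. By Hoeffding's maximal
inequality and the first part of the proof, outside an event of probability
$Ce^{-cu}$ we have
\[
|\Lambda_{v_0}(x)-\mu x|\le M,\quad |F'(x)-\mu x-4M|\le M\quad(|x|\le R),
\qquad |x_n|<R\quad(0\le n\le N).
\]
Assume these bounds and let $0\le n\le N$. First,
$j_n=\Lambda_{v_n}(x_n)\ge\Lambda_{v_0}(x_n)$, so $y_n\ge-M$. Next, suppose
that $j_n\ge F'(x_n)$. Since paths do not cross, $\Lambda_{v_n}\ge F'$ on all
of $[-R,R]$. Equation~\eqref{area} then gives $n\ge2M(2R+1)>N$, which is
false. Hence $y_n\le5M$. Rescaling $u$ completes the proof.\epf

\subsection{Moments along the wire}

\begin{lemma}\label{l5}
For $\nu>0$, $\ \overline{|x_n|^\nu}\sim c_\nu|n|^{2\nu/3}$ as
$|n|\to\infty$, where
\begin{equation}
c_\nu=2\kappa^2Z(4+\nu)\,\frac{\Gamma(1+\nu)}{\Gamma(1+2\nu/3)}\,(4D)^{-\nu/3}.
\end{equation}
\end{lemma}

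\pf We find the Laplace transform in $n$ and then invert it. For $z>0$ and
$R\ge1$,
\[
G_z(R)\equiv\sum_{n\ge0}e^{-zn}\,\PP(x_n=R)=\sum_{h\ge0}\overline{e^{-zT_{R,h}}}.
\]

{\it Scaling limit.} Measure heights in units of $a=(4D/z)^{1/3}$ and lengths
in units of $b=(4Dz^2)^{-1/3}$. Then $zab=1$ and $8Db/a^2=2$. By Donsker's
theorem, as $z\to0$ the rescaled walk $S$ tends to a Brownian motion $\beta$
with generator $d^2/du^2$. Let $\mathbb E_u$ refer to $\beta$ started at $u$,
and let $\tau$ be its hitting time of zero.

Put $\phi_z(g)=\overline{e^{-zA(g)}}$. The area up to $\tau$ is an almost
surely continuous functional of the Brownian path. So, for $g/a\to u$,
\[
\phi_z(g)\to f(u)=\mathbb E_u\,e^{-\int_0^\tau\beta}=\Ai(u)/\Ai(0).
\]
The last equality is the Feynman--Kac formula: $f$ is the bounded solution of
$f''=uf$ with $f(0)=1$. In Eq.~\eqref{rk} the term $z(h+\chi)$ is negligible,
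since $za\to0$. Hence, for $h/a\to u$ and $R/b\to r>0$,
\[
\overline{e^{-zT_{R,h}}}\to f(u)\,
\mathbb E_u\Big[e^{-\int_0^r|\beta|}f(|\beta_r|)\Big].
\]

To sum over $h$ we need a dominating function. Let $g_0$ be the least even
integer $\ge a$. A walk started at $g$ must make $\lfloor g/g_0\rfloor$
independent descents by $g_0$, so
$\phi_z(g)\le\phi_z(g_0)^{\lfloor g/g_0\rfloor}$. As $\phi_z(g_0)\to f(1)<1$,
for small $z$ we get
$\overline{e^{-zT_{R,h}}}\le\phi_z(g_+)\le Ce^{-ch/a}$. Therefore
$G_z(R)\le Ca$, and
\[
G_z(R)/a\to\Psi(r)=\langle f,e^{-r\mathcal L}f\rangle .
\]
Here $\mathcal L=-d^2/du^2+u$ acts on $L^2(0,\infty)$ with a Neumann condition
at zero, and we have used the Feynman--Kac formula for $|\beta|$.

{\it Evaluation.} The eigenfunctions of $\mathcal L$ are $\Ai(u-\zeta_k)$,
with eigenvalues $\zeta_k$. The Airy equation and $\Ai'(-\zeta_k)=0$ give
\[
\int_0^\infty\Ai(u-\zeta_k)^2\,du=\zeta_k\,\Ai(-\zeta_k)^2,\qquad
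\int_0^\infty f(u)\,\Ai(u-\zeta_k)\,du=\frac{\kappa\,\Ai(-\zeta_k)}{\zeta_k}.
\]
Thus $\Psi(r)=\kappa^2\sum_k\zeta_k^{-3}e^{-\zeta_kr}$. Negative $R$ give the
same limit, by reflection.

By Lemma~\ref{l4}, the lines $|R|>Kb$ contribute to $\sum_R|R|^\nu G_z(R)$ at
most
\[
(Kb)^{-1}\sum_ne^{-zn}\,\overline{|x_n|^{\nu+1}}\le CK^{-1}b^\nu/z .
\]
We use dominated convergence on $|R|\le Kb$ and then let $K\to\infty$:
\begin{equation}
\sum_{n\ge0}e^{-zn}\,\overline{|x_n|^\nu}\ \sim\
2ab^{1+\nu}\int_0^\infty r^\nu\Psi(r)\,dr
=c_\nu\,\Gamma(1+2\nu/3)\,z^{-1-2\nu/3}.
\end{equation}

{\it Inversion.} Karamata's Tauberian theorem~\cite{feller} now yields
\begin{equation}
\sum_{n\le N}\overline{|x_n|^\nu}\sim\frac{c_\nu N^{1+2\nu/3}}{1+2\nu/3}.
\label{cesaro}
\end{equation}
It remains to remove the sum. Decompose $\overline{|x_{n+k}-x_n|^\nu}$
according to the value of $v_n$. In each term, apply the translation
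preserving the dimer pattern that moves $v_n$ to the gate
$v_*\in\{(0,0),(0,1)\}$ of the same parity. For a fixed $v_*$, the translated
events prescribe different values of $\sigma^{-n}v_*$, and so are disjoint.
With Lemma~\ref{l4} we obtain
\[
\overline{|x_{n+k}-x_n|^\nu}\le\sum_{v_*}\overline{|x(\sigma^kv_*)|^\nu}
\le Ck^{2\nu/3},
\]
where $x(v)$ is the line of the gate $v$. By Minkowski's inequality for
$\nu\ge1$, or subadditivity for $\nu<1$, the quantity
$n^{-2\nu/3}\,\overline{|x_{n+k}|^\nu}$ varies over $0\le k\le\delta n$ by an
amount that tends to zero with $\delta$, uniformly in $n$. Apply
Eq.~\eqref{cesaro} to the range $[n,(1+\delta)n]$, let $n\to\infty$, and then
let $\delta\to0$. This proves the lemma.\epf

\subsection{Motion along the chain}

Take $v_0=(0,0)$, and number the sites of its wire in the direction of
$\sigma$, the initial orbital being site $0$. The sites $4n,\dots,4n+3$ form
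the strand from $v_n$ to $v_{n+1}$, and lie within a bounded distance of
$v_n$. Let $\pi_t(n)$ be the probability of finding the particle on this
strand. It does not depend on the disorder.

\begin{lemma}\label{l6}
There are $C_0,\epsilon>0$ such that, for $t\ge1$:

(i) $\pi_t(n)\le e^{-|n|}$ for $|n|\ge C_0t$;

(ii) $\pi_t(n)\le C/t$ for $|n|\le\epsilon t$;

(iii) as $t\to\infty$, the law of $n/t$ under $\pi_t$ tends to that of
$\frac12\lambda_*\cos\vartheta$, with $\vartheta$ uniform on $[0,\pi]$.
\end{lemma}

\pf The amplitude at distance $q$ along the chain is at most
$\sum_{i\ge q}(\|H\|t)^i/i!$, which gives (i).

The amplitudes on the sites $2m$ and $2m+1$ are the components of
\[
\int_{-\pi}^\pi\frac{dk}{2\pi}\,e^{ikm}\,\hat\psi_t(k),\qquad
\hat\psi_t(k)=\Big(\cos t\varepsilon(k),\
-i\,\frac{\lambda+e^{ik}}{\varepsilon(k)}\sin t\varepsilon(k)\Big).
\]
On $[-\pi,\pi]$ the functions $\varepsilon$ and $(\lambda+e^{ik})/\varepsilon$
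are smooth; for $\lambda=1$ they are $2\cos(k/2)$ and $e^{ik/2}$. Also
$|\varepsilon'|+|\varepsilon''|\ge c$. Split $[-\pi,\pi]$ into finitely many
intervals on each of which $|\varepsilon'|$ or $|\varepsilon''|$ is bounded
below. For small $|m|/t$, integration by parts on the former intervals and van
der Corput's lemma on the latter bound the amplitudes by $Ct^{-1/2}$. This is
(ii).

The characteristic function of $m/t$ at $\theta$ is
\[
\int\frac{dk}{2\pi}\,\hat\psi_t(k)^\dagger\hat\psi_t(k-\theta/t)
\ \to\ \int\frac{dk}{2\pi}\cos\big(\theta\varepsilon'(k)\big).
\]
So $m/t$ tends in law to $\pm\varepsilon'(k)$, with $k$ uniform. For
$0<u<\lambda_*$ write $u=\sin\varphi_1=\lambda\sin\varphi_2$ with acute
angles. On $[0,\pi]$,
\[
|\varepsilon'(k)|\ge u\iff(\lambda\cos k+u^2)^2\le(1-u^2)(\lambda^2-u^2)
\iff\varphi_1+\varphi_2\le k\le\pi-|\varphi_1-\varphi_2|.
\]
This interval has length $\pi-2\arcsin(u/\lambda_*)$. Hence $|\varepsilon'|$
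has the law of $\lambda_*|\cos\vartheta|$. Since $n=\lfloor m/2\rfloor$, (iii)
follows.\epf

\subsection{Proof of Theorem~\ref{t3}}

{\it Part (a).} The bounded offset between an orbital and its gate does not
affect the leading order. By Lemma~\ref{l5} and parts (i) and (iii) of
Lemma~\ref{l6},
\[
\overline{\langle|X|^\nu\rangle_t}\sim\sum_n\pi_t(n)\,c_\nu|n|^{2\nu/3}
\sim c_\nu\Big(\frac{\lambda_*t}2\Big)^{2\nu/3}
\frac{\Gamma(1/2+\nu/3)}{\sqrt\pi\,\Gamma(1+\nu/3)}.
\]
The duplication formula
$\sqrt\pi\,\Gamma(1+2\nu/3)=4^{\nu/3}\,\Gamma(1/2+\nu/3)\,\Gamma(1+\nu/3)$
turns this into Eq.~\eqref{moments}.

{\it Upper bounds in (b) and (c).} Lemma~\ref{l4} gives
$\overline{|y_n|^\nu}\le C(1+|n|)^{\nu/3}$, and Lemma~\ref{l6}(i) then gives
the upper bound in (b).

Next apply Lemma~\ref{l4} with $N=2^i$ and $u=C\ln i$. By the Borel--Cantelli
lemma, almost surely for all large $N$,
\begin{equation}
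\max_{|n|\le N}|x_n|\le CN^{2/3}\ln\ln N,\qquad
\max_{|n|\le N}|y_n|\le CN^{1/3}\ln\ln N .
\label{as}
\end{equation}
With Lemma~\ref{l6}(i) and the trivial bound $|x_n|+|y_n|\le C(1+|n|)$, this
gives the upper bounds in (c). The same argument applies simultaneously to the
countably many initial orbitals. The triangle inequality for
$\|\,|X|^{\nu/2}e^{-itH}\psi\|$ and its analogue for $Y$ extend the result to
all finitely supported $\psi$.

{\it Lower bounds in (b) and (c).} By Lemma~\ref{l6}(ii) and (iii), for large
$t$ the strands with $|n|\le\epsilon t$ carry a total probability of at least
some $c_0>0$, and each carries at most $C/t$. Their gates $v_n$ are distinct.
So there is $\eta>0$ with the following property: for any set of at most
$\eta t$ gates, the strands with $|n|\le\epsilon t$ and $v_n$ outside the set
carry probability at least $c_0/2$.

For (b), use Lemma~\ref{l4} to choose $u$ such that, with probability at least
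$1/2$, $|x_n|\le ut^{2/3}$ for all $|n|\le\epsilon t$. For small $\delta$ and
large $t$, fewer than $\eta t$ gates satisfy $|x|\le ut^{2/3}$ and
$|j-\mu x|\le\delta t^{1/3}$. On that event the particle therefore has
$|Y|\ge\delta t^{1/3}-O(1)$ with probability at least $c_0/2$. This proves
(b).

For (c), repeat the argument using Eq.~\eqref{as} and the two boxes
\[
\Big\{|x|\le Ct^{2/3}\ln\ln t,\ |j-\mu x|\le\frac{\delta t^{1/3}}{\ln\ln t}\Big\},
\qquad
\Big\{|x|\le\frac{\delta t^{2/3}}{\ln\ln t},\ |j-\mu x|\le Ct^{1/3}\ln\ln t\Big\}.
\]
For small $\delta$ and large $t$, each contains fewer than $\eta t$
gates.\hfill$\square$

\medskip
Two consequences are worth noting.

First, the disorder cannot be gauged away. A periodic operator of finite range
with absolutely continuous spectrum has finitely supported states whose mean
square displacement grows as $t^2$~\cite{asch}. A unitary of finite range
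preserves this property, because it preserves finite supports and has a
bounded commutator with the position. By Theorem~\ref{t3}(c), almost surely no
such unitary maps $H$ to a periodic operator.

Second, the packet is essentially confined to an area of order
$t^{2/3}\times t^{1/3}=t$. The Guarneri--Last bounds~\cite{guarneri} force an
absolutely continuous state to occupy, on time average, at least of order $t$
sites. In terms of the area covered, the spreading is therefore as slow as the
spectral type allows.

\section{Other geometries}
\label{other}

The horizontal and vertical hoppings in Eq.~\eqref{ham} may be multiplied by
any non-zero real numbers $J_x$ and $J_y$. The wires are unchanged, and each
becomes a periodic chain with hoppings $J_x,\lambda,J_y,\lambda$. The spectrum
stays purely absolutely continuous for every configuration.

The bands can also be placed at will, by means of side-coupled dots. We use
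the decoration method of Schenker and Aizenman~\cite{schenker} and the
rational discriminant of a finite gap set~\cite{yuditskii}. Let
$\Sigma'=\bigcup_{i=0}^r[\alpha_i,\beta_i]$ be any finite union of disjoint
intervals of positive length, and put
\[
Q(E)=\prod_{i=0}^r\frac{E-\beta_i}{E-\alpha_i},\qquad
\Delta(E)=2\,\frac{1+Q(E)}{1-Q(E)} .
\]
Both functions map the upper half-plane to itself, and
$\Sigma'=\Delta^{-1}([-2,2])$. The function $\Delta$ has a pole at infinity
and one in each gap, so
\[
\Delta(E)=\frac1J\Big[E-\epsilon_0-\sum_{i=1}^r\frac{\gamma_i^2}{E-\epsilon_i}\Big]
\]
with $J>0$ and real $\epsilon_i,\gamma_i$.

Take $\lambda=1$, replace $H$ by $\epsilon_0+JH$, and attach to every orbital
$r$ dots with energies $\epsilon_i$ and couplings $\gamma_i$. In the spectral
representation of $H$, the new Hamiltonian at the spectral value $E_0$ is an
$(r+1)\times(r+1)$ matrix whose eigenvalues are the roots of $\Delta(E)=E_0$.
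Each root is an analytic function of $E_0$ with positive derivative. For every
configuration, the decorated planar lattice therefore has purely absolutely
continuous spectrum equal to $\Sigma'$.

\section{Conclusion}
\label{conclu}

Pairing the cells of a planar lattice with binary site energies can change a
completely localized spectrum into a completely extended one, at any strength
of the disorder. This settles the two dimensional case of the question raised
in Ref.~\cite{pc}. The extended phase differs from that of the resonant
chains: the local density of states is that of a crystal, but the transport is
anomalous, with exponents produced by the disorder itself.

Like the chains of Ref.~\cite{pc}, the lattice is engineered. The argument
needs the rank one hopping matrices, and the equal size of the fixed and the
random level splittings, in Eq.~\eqref{ham}. We claim no stability against
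generic perturbations, so there is no conflict with the scaling theory. It
remains open whether any positive density of broken dimers restores
localization, and whether independent planar disorder can produce absolutely
continuous spectrum with the exponent $1/2$ in both directions.

\end{document}
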